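\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NRS}{N^{\mathrm{RS}}}
\newcommand{\thn}{\mathrm{th}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\id}{\mathrm{id}}

\title[About the thinifications of the coinductive equivalence]{About the thinifications of the walking coinductive equivalence: a short proof}
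\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozornova, Rovelli and Walde proved that the Roberts--Street nerve of the walking coinductive equivalence is a saturated complicial set which is not contractible, although each of its thinifications is. We give a short proof of this theorem. Saturation is obtained by counting generators. The statement on thinifications is obtained by filling horns, and holds for every complicial set whose underlying simplicial set is a contractible Kan complex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

There are two universal ways of turning an $(\infty,n+1)$-category into an $(\infty,n)$-category: one can discard its non-invertible $(n+1)$-cells, or one can invert them. In the limit they lead to two theories of $(\infty,\infty)$-categories, called right and left respectively, and by \cite{GH,ORW1} these are related by a reflective localization
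\[
L\colon \mathscr Cat^{R}_{(\infty,\infty)}\rightleftarrows\mathscr Cat^{L}_{(\infty,\infty)}\colon R.
\]
To see how far $L$ is from being an equivalence, one looks for explicit objects that it collapses to a point.

Saturated complicial sets \cite{VerityI,Riehl,OR} are a convenient setting for this. They model the right theory \cite{ORW3}, and inverting the cells above dimension $n$ is modelled by the thinification $\thn_n$, which marks all simplices above that dimension. Ozornova, Rovelli and Walde found an object collapsed by $L$ in the Roberts--Street nerve of the walking coinductive equivalence $\cE$, a strict $\omega$-category introduced in \cite{ORsurvey} and studied in \cite{HLOR}. Their main result \cite{ORW2}, which we reprove as Theorem~\ref{Main}, is the following.

\begin{theoremA}
In the model structure for saturated complicial sets,
\begin{enumerate}[start=0]
\item the marked simplicial set $\NRS\cE$ is fibrant;
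\item the map $\NRS\cE\to\Delta[0]$ is not a weak equivalence;
\item the map $\thn_n\NRS\cE\to\Delta[0]$ is a weak equivalence for all $n\geq0$.
\end{enumerate}
\end{theoremA}

Most of \cite{ORW2} is devoted to (2). There one first shows, by computing cones of cells, that $\NRS$ commutes with iterated homs. One then marks the simplices of each dimension along a two-parameter filtration, whose steps are pushouts of iterated suspensions of anodyne maps. We deduce (2) from a more general statement (Theorem~\ref{Thinification}), in which no $\omega$-category appears.

\begin{theoremB}
If the underlying simplicial set of a complicial set $X$ is a contractible Kan complex, then $\thn_nX\to\Delta[0]$ is a weak equivalence for all $n\geq0$.
\end{theoremB}

We show by descending induction on $m$ that a fibrant replacement of $\thn_nX$ marks every $m$-simplex $x$ of $X$. Inner horn fillers reduce this to the case where all proper faces of $x$ containing the first edge are marked. Such an $x$ is a face of a single $(m+2)$-simplex to which the saturation axiom applies. Since that axiom is used directly in dimension $m+2$, there is no need for suspensions, homs, joins of $\omega$-categories or Quillen adjunctions.

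For (0), the proof in \cite{ORW2} invokes Loubaton's saturation theorem \cite[Th\'eor\`eme~5.22]{Loubaton} and applies to all gaunt $\omega$-categories. We treat only polygraphs, which suffices for $\cE$. For these, saturation comes down to the fact that natural numbers with sum zero are zero.

We take four things from the literature, all of which are also used in \cite{ORW2}: the contractibility of $\cE$ as a strict $\omega$-category, the presentation of the orientals, the existence of the model structure, and the fact that nerves are complicial sets. They are stated as Theorems~\ref{E}, \ref{Orientals}, \ref{Model} and~\ref{Nerve}. Everything else is proved here.

Several ingredients have predecessors. Lemma~\ref{Wedge} is the weak form of the wedge operation of Street, Verity and Steiner; see \cite{VerityAMS,SteinerAlgebra,SteinerComplicial}. Normalizing a simplex by wedging it with degenerate ones goes back to the same circle of ideas; compare the cubical folding operations of \cite{ABS}. Lemma~\ref{Folding} is a variant of the construction of complicial companions by Riehl and Verity \cite[Lemma~D.7.3]{RV}, on which \cite{ORW2} relies. We ask for faces to be marked instead of degenerate, and this allows a short direct proof. The case $m=1$ of Lemma~\ref{Reduced} is the base case of the induction in \cite[\S4.3]{ORW2}. The function that counts generators is standard \cite[Proposition~1.3.5]{Guetta}, and is used in \cite[\S2.2]{ORW2} to show that polygraphs are gaunt. Finally, Lemma~\ref{Kan} and Proposition~\ref{NotContractible} are proved as in \cite{ORW2}.

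\section{About $\omega$-categories}

\subsection{Background on $\omega$-categories}

All $\omega$-categories are strict. We write $\core_m\cD$ for the $m$-category formed by the cells of $\cD$ of dimension at most $m$, and we set $[n]=\{0,\dots,n\}$.

\begin{defn}
An $\omega$-category $\cP$ is
\begin{itemize}[leftmargin=*]
\item a \emph{polygraph} if, for each $m>0$, $\core_m\cP$ is obtained from $\core_{m-1}\cP$ by freely attaching a set of $m$-cells, called \emph{generators};
\item \emph{contractible} if it has an object and, for each $k\geq0$, any two parallel $k$-cells are the source and target of a $(k+1)$-cell. Here any two objects count as parallel.
\end{itemize}
\end{defn}

The second condition says that the map to the terminal $\omega$-category is an acyclic fibration, or equivalently a weak equivalence, in the canonical model structure of \cite{LMW}.

The \emph{walking coinductive equivalence} $\cE$ of \cite[Construction~1.5.13]{ORsurvey} is built from a $1$-cell by freely adding a left and a right inverse up to $2$-cells, treating these $2$-cells in the same way, and so on. We use only the following properties, of which all but contractibility hold by construction.

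\begin{thm}[{\cite[Theorem~1.33]{HLOR}}]
\label{E}
The $\omega$-category $\cE$ is a contractible polygraph, and it has a $1$-cell between two distinct objects.
\end{thm}

Street's orientals $\cO[n]$ form a cosimplicial $\omega$-category with the following presentation.

\begin{thm}[{\cite{StreetOrientals}, \cite[Theorem~6.1]{SteinerChain}}]
\label{Orientals}
The oriental $\cO[n]$ is a polygraph with one generator $\langle S\rangle$ of dimension $|S|-1$ for each non-empty $S\subseteq[n]$, and the coface maps act on generators as they do on subsets. For $n>0$, the source (resp.~target) of $\langle[n]\rangle$ is a composite of generators of dimension less than $n-1$ and of the generators $\langle[n]\setminus\{i\}\rangle$ with $i$ odd (resp.~even), each of the latter occurring once.
\end{thm}

\begin{notn}
The \emph{nerve} $N\cD$ of an $\omega$-category $\cD$ is the simplicial set whose $n$-simplices are the $\omega$-functors $x\colon\cO[n]\to\cD$. The \emph{top cell} of $x$ is the $n$-cell $x\langle[n]\rangle$.
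\end{notn}

\subsection{Nerves of contractible $\omega$-categories and of polygraphs}

Each of the two properties of $\cE$ has one consequence for its nerve that we will need.

\begin{lem}
\label{Kan}
If $\cP$ is contractible, then every map $\partial\Delta[n]\to N\cP$ with $n\geq0$ extends to $\Delta[n]$. That is, $N\cP$ is a contractible Kan complex.
\end{lem}

\begin{proof}
For $n=0$ this says that $\cP$ has an object. Let $n>0$. By Theorem~\ref{Orientals}, a map $\partial\Delta[n]\to N\cP$ assigns to each generator $\langle S\rangle$ with $S\subsetneq[n]$ a cell of $\cP$, compatibly with sources and targets. It is thus an $\omega$-functor $\core_{n-1}\cO[n]\to\cP$. To extend it to $\cO[n]$ we need an $n$-cell between the images of the source and the target of $\langle[n]\rangle$. These images are parallel, so such a cell exists.
\end{proof}

\begin{lem}
\label{Weight}
If $\cP$ is a polygraph and $m>0$, there is a function $w\colon(N\cP)_m\to\mathbb N$ such that
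\begin{enumerate}[label=(\alph*)]
\item $w(x)=0$ if and only if the top cell of $x$ is an identity;
\item $\sum_{i}(-1)^iw(d_iz)=0$ for each $(m+1)$-simplex $z$ whose top cell is an identity.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cB$ be the $m$-category with one cell in each dimension below $m$ and with $\mathbb N$ as its set of $m$-cells, all compositions of $m$-cells being addition. By freeness there is an $m$-functor $\core_m\cP\to\cB$ that sends each $m$-dimensional generator to $1$. Call its value on an $m$-cell the \emph{weight} of that cell, and let $w(x)$ be the weight of the top cell of $x$.

Every $m$-cell is a composite of $m$-dimensional generators and identities, and its weight is the number of generators in any such expression. This gives (a). By Theorem~\ref{Orientals}, the source and the target of the top cell of an $(m+1)$-simplex $z$ have weights $\sum_{i\text{ odd}}w(d_iz)$ and $\sum_{i\text{ even}}w(d_iz)$. The source and the target of an identity agree, which gives (b).
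\end{proof}

\section{About complicial sets}

\subsection{Background on complicial sets}

A \emph{marked simplicial set} is a simplicial set with a set of \emph{marked} simplices of positive dimension that contains the degenerate ones. Maps are required to preserve marked simplices. The \emph{thinification} $\thn_nX$ has the same simplices as $X$, and a simplex is marked in it if it is marked in $X$ or has dimension greater than $n$.

\begin{notn}
For an $n$-simplex $x$ and a non-empty $S\subseteq[n]$, we write $x_S$ for the face of $x$ spanned by $S$. We abbreviate $\{0,2\}\cup T$ to $02T$, and similarly in other cases. In a marked simplicial set, $x$ is \emph{$k$-admissible} if $x_S$ is marked for every $S$ containing $\{k-1,k,k+1\}\cap[n]$. In particular, $x$ is then marked.
\end{notn}

\begin{defn}
A marked simplicial set $X$ is a \emph{complicial set} if it satisfies the first two axioms below, and a \emph{saturated complicial set} if it satisfies all three.
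\begin{itemize}[leftmargin=1.6cm]
\item[(Horn)] Let $n\geq1$ and $k\in[n]$. If a simplicial map $\Lambda^k[n]\to X$ sends all faces containing $\{k-1,k,k+1\}\cap[n]$ to marked simplices, then it extends to a $k$-admissible $n$-simplex.
\item[(Thin)] Let $n\geq2$ and $k\in[n]$. If $z$ is a $k$-admissible $n$-simplex and $d_iz$ is marked for all $i\in\{k-1,k+1\}\cap[n]$, then $d_kz$ is marked.
\item[(Sat)] Let $n\geq3$ and let $z$ be an $n$-simplex. Suppose that $z_S$ is marked whenever $S\cap[3]$ equals $\{0,2\}$, equals $\{1,3\}$, or has at least three elements. Then $z_S$ is marked whenever $S\cap[3]$ has at least two elements.
\end{itemize}
\end{defn}

These axioms spell out the lifting properties of \cite[\S4.1]{ORW2}, namely those against
\[
\Lambda^k[n]\to\Delta^k[n],\qquad \Delta^k[n]'\to\Delta^k[n]'',\qquad \Delta[3]^{\mathrm{eq}}\star\Delta[n-4]\to\Delta[3]^{\sharp}\star\Delta[n-4].
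\]
The case $n=1$ of (Horn) is automatic, since a degenerate edge is a filler.

\begin{thm}[{\cite[\S6]{VerityI}, \cite[Example~3.3.5]{Riehl}, \cite[\S1.3]{OR}}]
\label{Model}
Marked simplicial sets carry a model structure whose cofibrations are the maps that are injective on simplices, and whose fibrant objects are the saturated complicial sets.
\end{thm}

We call a marked simplicial set $X$ \emph{contractible} if $X\to\Delta[0]$ is a weak equivalence in this model structure.

The \emph{Roberts--Street nerve} $\NRS\cD$ is the nerve $N\cD$ in which a simplex of positive dimension is marked when its top cell is an identity.

\begin{thm}[{\cite{StreetFillers}, \cite[Theorems~249 and~266]{VerityAMS}, \cite[\S4]{VerityI}}]
\label{Nerve}
For every $\omega$-category $\cD$, the marked simplicial set $\NRS\cD$ is a complicial set.
\end{thm}

\subsection{Properties of Roberts--Street nerves of polygraphs}

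The next two propositions give parts (0) and (1) of Theorem~A.

\begin{prop}
\label{Saturated}
If $\cP$ is a polygraph, then $\NRS\cP$ is a saturated complicial set.
\end{prop}

\begin{proof}
By Theorem~\ref{Nerve}, only (Sat) has to be checked. Let $z$ be an $n$-simplex satisfying its hypothesis, and fix a possibly empty $T\subseteq\{4,\dots,n\}$. For $0\leq a<b\leq3$ put $w_{ab}=w(z_{abT})$, with $w$ as in Lemma~\ref{Weight} for $m=|T|+1$. We must show that all six numbers $w_{ab}$ vanish.

For $0\leq a<b<c\leq3$, the simplex $z_{abcT}$ is marked, and so are its faces $d_iz_{abcT}$ for $i\geq3$. Lemma~\ref{Weight} therefore gives $w_{ac}=w_{ab}+w_{bc}$. Since $z_{02T}$ and $z_{13T}$ are marked, we obtain
\[
w_{01}+w_{12}=w_{02}=0,\qquad w_{12}+w_{23}=w_{13}=0,\qquad w_{03}=w_{01}+w_{13}.
\]
All terms are non-negative, so they are all zero.
\end{proof}

\begin{prop}
\label{NotContractible}
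If a polygraph $\cP$ has a non-identity $1$-cell, then $\NRS\cP$ is not contractible.
\end{prop}

\begin{proof}
Otherwise $\NRS\cP\to\Delta[0]$ would be an acyclic fibration, by Proposition~\ref{Saturated}. Lifting against the cofibration $\Delta[1]\to\thn_0\Delta[1]$ would show that every edge of $\NRS\cP$ is marked, so that every $1$-cell of $\cP$ is an identity.
\end{proof}

\subsection{Thinifications of complicial sets}

It remains to treat part (2), for which we prove Theorem~B.

\begin{thm}
\label{Thinification}
Let $X$ be a complicial set whose underlying simplicial set is a contractible Kan complex. Then $\thn_nX$ is contractible for all $n\geq0$.
\end{thm}

We need one definition and three lemmas.

\begin{defn}
Let $1\leq k\leq m$. An $m$-simplex $x$ of a marked simplicial set is \emph{$k$-reduced} if $x_S$ is marked whenever $[k]\subseteq S\subsetneq[m]$.
\end{defn}

Every $m$-simplex is $m$-reduced, because the condition is then empty. The first two lemmas let us lower $k$ one step at a time.

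\begin{lem}
\label{Wedge}
Let $y$ be an $n$-simplex of a complicial set and let $0<k<n$. There is a $k$-admissible $n$-simplex $z$ with $d_{k-1}z=d_{k-1}y$ and $d_{k+1}z=d_{k+1}y$.
\end{lem}

\begin{proof}
Let $z$ agree with $y$ on these two faces. The faces of $\Delta[n]$ on which $z$ is not yet defined are those containing both $k-1$ and $k+1$. They come in pairs $(S\setminus\{k\},S)$ with $S\supseteq\{k-1,k,k+1\}$. We go through these sets $S$ in order of increasing size, and define $z$ on each pair so that $z_S$ is marked.

When we reach $S$, the part of the face $S$ on which $z$ is already defined is its horn at the vertex $k$. The faces of this horn that contain $\{k-1,k,k+1\}$ were treated earlier, so they are sent to marked simplices. Hence (Horn) provides the extension.
\end{proof}

\begin{lem}
\label{Folding}
Let $f\colon X\to Y$ be a map of complicial sets and let $1\leq k<m$. For every $(k+1)$-reduced $m$-simplex $x$ of $X$, there is a $k$-reduced $m$-simplex $x'$ of $X$ such that $f(x)$ is marked if $f(x')$ is.
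\end{lem}

\begin{proof}
Lemma~\ref{Wedge}, applied to $s_{k-1}x$ at the index $k+1$, gives a $(k+1)$-admissible $(m+1)$-simplex $z$ with
\[
d_kz=d_ks_{k-1}x=x\qquad\text{and}\qquad d_{k+2}z=d_{k+2}s_{k-1}x.
\]
Put $x'=d_{k+1}z$. The second equation shows that
\begin{equation}
\label{Degenerate}\tag{$*$}
z_S\text{ is degenerate, hence marked, if }k-1,k\in S\text{ and }k+2\notin S.
\end{equation}

We check that $x'$ is $k$-reduced. This means that $z_S$ is marked whenever $[k]\subseteq S\subsetneq[m+1]\setminus\{k+1\}$. If $k+2\notin S$, this is \eqref{Degenerate}. If $k+2\in S$, put $R=S\cup\{k+1\}$, so that $[k+2]\subseteq R\subsetneq[m+1]$. The simplex $z_R$ is $(k+1)$-admissible, and $d_{k+2}z_R$ is marked by \eqref{Degenerate}. Moreover, $d_kz_R$ is a proper face of $d_kz=x$ that contains the first $k+2$ vertices of $x$, so it is marked because $x$ is $(k+1)$-reduced. By (Thin), $d_{k+1}z_R=z_S$ is marked.

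Next, $z$ is also $k$-admissible. Indeed, let $S\supseteq\{k-1,k,k+1\}$. Then $z_S$ is marked by $(k+1)$-admissibility if $k+2\in S$, and by \eqref{Degenerate} otherwise. The face $d_{k-1}z$ is marked as well, since it contains the vertices $k,k+1,k+2$. So if $f(x')=d_{k+1}f(z)$ is marked, then (Thin) in $Y$ shows that $f(x)=d_kf(z)$ is marked.
\end{proof}

\begin{rmk}
As an illustration, take $m=2$ and $k=1$ in the nerve of a $2$-category. A triangle $x$ is a $2$-cell $c\Rightarrow b\circ a$. The triangle $x'$ is the same $2$-cell read as $c\Rightarrow(b\circ a)\circ\id$, so its first edge is marked.
\end{rmk}

The third lemma is the only step that uses saturation.

\begin{lem}
\label{Reduced}
Let $X$ be as in Theorem~\ref{Thinification}, let $f\colon X\to Y$ be a map to a saturated complicial set, and let $m\geq1$. If $f$ sends all simplices of dimension greater than $m$ to marked simplices, then $f(x)$ is marked for every $1$-reduced $m$-simplex $x$.
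\end{lem}

\begin{proof}
Since $x$ is $1$-reduced, (Horn) applies to its restrictions to $\Lambda^1[m]$ and to $\Lambda^0[m]$. So there are marked $m$-simplices $u$ and $v$ of $X$ with
\[
d_iu=d_ix\quad(i\neq1)\qquad\text{and}\qquad d_iv=d_ix\quad(i\neq0).
\]
Let $\rho\colon[m+2]\to[m]$ be the monotone surjection with $\rho(0)=\rho(1)=0$ and $\rho(2)=\rho(3)=1$, and let $y=\rho^*x$. Put $T=\{4,\dots,m+2\}$, which is empty if $m=1$. Note that $y_{02T}=y_{12T}=y_{13T}=x$.

We claim that $X$ has an $(m+2)$-simplex $z$ with
\[
z_{02T}=u,\qquad z_{12T}=x,\qquad z_{13T}=v,\qquad z_S=y_S\ \text{ whenever }T\not\subseteq S.
\]
These prescriptions differ from $y$ at most on the faces $0T$ and $02T$, which lie in no prescribed face other than $02T$, and on the faces $3T$ and $13T$, which lie in no prescribed face other than $13T$. They are therefore compatible, and define a simplicial map from a simplicial subset of $\Delta[m+2]$ to $X$. This map extends to $\Delta[m+2]$ because $X$ is a contractible Kan complex, which proves the claim.

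We check that $f(z)$ satisfies the hypothesis of (Sat). Suppose that $S\cap[3]$ equals $\{0,2\}$, equals $\{1,3\}$, or has at least three elements.
\begin{itemize}[leftmargin=*]
\item If $T\subseteq S$, then $z_S$ is $u$, or is $v$, or has dimension greater than $m$. In each case $f(z_S)$ is marked.
\item If $T\not\subseteq S$, then $z_S=y_S$ is either degenerate or equal to $x_{\rho(S)}$. Since $S$ meets both $\{0,1\}$ and $\{2,3\}$, we have $[1]\subseteq\rho(S)\subsetneq[m]$. So $z_S$ is already marked in $X$.
\end{itemize}
By (Sat), the simplex $f(z_{12T})=f(x)$ is marked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thinification}]
Choose a weak equivalence $f\colon\thn_nX\to Y$ with $Y$ fibrant, and regard it also as a map $X\to Y$. We show by descending induction on $m\geq1$ that $f$ sends all $m$-simplices to marked simplices.

For $m>n$ this holds by the definition of $\thn_n$. Let $m\leq n$, and assume that it holds in all dimensions greater than $m$. By Lemma~\ref{Reduced}, it holds for the $1$-reduced $m$-simplices. By Lemma~\ref{Folding}, applied for $k=1,\dots,m-1$ in turn, it holds for the $m$-reduced ones. These are all the $m$-simplices, so the induction is complete.

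It follows that $f$ factors as
\[
\thn_nX\longrightarrow\thn_0X\longrightarrow Y.
\]
A map into $\thn_0X$ is just a map of underlying simplicial sets, and the target is a contractible Kan complex. Hence $\thn_0X\to\Delta[0]$ lifts against all cofibrations, and is a weak equivalence. In the homotopy category, the isomorphism $f$ thus factors through a terminal object. So $\thn_nX$ is a retract of a terminal object, and is itself terminal. This means that $\thn_nX\to\Delta[0]$ is a weak equivalence.
\end{proof}

\begin{rmk}
By Lemma~\ref{Kan} and Theorem~\ref{Nerve}, Theorem~\ref{Thinification} applies to $X=\NRS\cP$ for every contractible $\omega$-category $\cP$. By two-out-of-three, each inclusion $\thn_{n+1}\NRS\cP\to\thn_n\NRS\cP$ is then a weak equivalence. This recovers the two theorems on general contractible $\omega$-categories in \cite[\S4.3]{ORW2}.
\end{rmk}

We finish by specializing to $\cE$.

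\begin{thm}
\label{Main}
The Roberts--Street nerve of the walking coinductive equivalence $\cE$ has the following properties:
\begin{enumerate}[start=0]
\item it is a saturated complicial set;
\item it is not contractible;
\item its thinification $\thn_n\NRS\cE$ is contractible for all $n\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{E}, $\cE$ is a polygraph with a non-identity $1$-cell, so Propositions~\ref{Saturated} and~\ref{NotContractible} give (0) and (1). It is also a contractible $\omega$-category, so the underlying simplicial set of the complicial set $\NRS\cE$ is a contractible Kan complex by Lemma~\ref{Kan}. Theorem~\ref{Thinification} gives (2).
\end{proof}

\begin{thebibliography}{ORW26c}

\bibitem[ABS02]{ABS}
F.~A. Al-Agl, R.~Brown, and R.~Steiner, \emph{Multiple categories: the equivalence of a globular and a cubical approach}, Adv. Math. \textbf{170} (2002), 71--118.

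\bibitem[GH26]{GH}
D.~Gepner and H.~Heine, \emph{Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories}, preprint, 2026.

\bibitem[Gue21]{Guetta}
L.~Guetta, \emph{Homology of strict $\omega$-categories}, Ph.D. thesis, Universit\'e de Paris, 2021.

\bibitem[HLOR25]{HLOR}
A.~Hadzihasanovic, F.~Loubaton, V.~Ozornova, and M.~Rovelli, \emph{A model for the coherent walking $\omega$-equivalence}, Proc. Amer. Math. Soc. \textbf{153} (2025); arXiv:2404.14509.

\bibitem[LMW10]{LMW}
Y.~Lafont, F.~M\'etayer, and K.~Worytkiewicz, \emph{A folk model structure on omega-cat}, Adv. Math. \textbf{224} (2010), 1183--1231.

\bibitem[Lou21]{Loubaton}
F.~Loubaton, \emph{Conditions de Kan sur les nerfs des $\omega$-cat\'egories}, arXiv preprint, 2021.

\bibitem[OR20]{OR}
V.~Ozornova and M.~Rovelli, \emph{Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces}, Algebr. Geom. Topol. \textbf{20} (2020), 1543--1600.

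\bibitem[OR24]{ORsurvey}
V.~Ozornova and M.~Rovelli, \emph{What is an equivalence in a higher category?}, Bull. Lond. Math. Soc. \textbf{56} (2024), 1--58.

\bibitem[ORW26a]{ORW1}
V.~Ozornova, M.~Rovelli, and T.~Walde, \emph{Cores and localizations of $(\infty,\infty)$-categories}, arXiv:2603.11005.

\bibitem[ORW26b]{ORW2}
V.~Ozornova, M.~Rovelli, and T.~Walde, \emph{About the contractibility of the walking coinductive equivalence}, arXiv:2608.28355.

\bibitem[ORW26c]{ORW3}
V.~Ozornova, M.~Rovelli, and T.~Walde, \emph{Models of $n$-dimensional categories as $n\to\infty$}, arXiv:2610.38698.

\bibitem[Rie18]{Riehl}
E.~Riehl, \emph{Complicial sets, an overture}, 2016 MATRIX Annals, Springer, 2018; arXiv:1610.06801.

\bibitem[RV]{RV}
E.~Riehl and D.~Verity, \emph{Elements of $\infty$-category theory}, Cambridge University Press, 2022, with supplementary material; numbering as quoted in \cite{ORW2}.

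\bibitem[Ste04]{SteinerChain}
R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. \textbf{6} (2004), 175--200.

\bibitem[Ste13a]{SteinerAlgebra}
R.~Steiner, \emph{The algebra of the nerves of omega-categories}, Theory Appl. Categ. \textbf{28} (2013); arXiv:1307.4236.

\bibitem[Ste13b]{SteinerComplicial}
R.~Steiner, \emph{Complicial structures in the nerves of omega-categories}, Theory Appl. Categ. \textbf{28} (2013); arXiv:1308.1532.

\bibitem[Str87]{StreetOrientals}
R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra \textbf{49} (1987), 283--335.

\bibitem[Str88]{StreetFillers}
R.~Street, \emph{Fillers for nerves}, Categorical algebra and its applications, Lecture Notes in Math. 1348, Springer, 1988, 337--341.

\bibitem[Ver08a]{VerityAMS}
D.~Verity, \emph{Complicial sets characterising the simplicial nerves of strict $\omega$-categories}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~905.

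\bibitem[Ver08b]{VerityI}
D.~Verity, \emph{Weak complicial sets. I. Basic homotopy theory}, Adv. Math. \textbf{219} (2008), 1081--1149.

\end{thebibliography}

\end{document}
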